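# The constrained Hastings–Levitov cluster: sharp growth, a triangular limit shape, and Gaussian fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki and Silvestri showed that the constrained HL(0) cluster of $k$ unit slits in the half-plane has diameter $(1+o(1))\sqrt{k\log k}$. We find the exact centring of the growth interval and prove concentration, a functional central limit theorem and a law of the iterated logarithm at the scale $(k/\log k)^{1/4}$. We show that the whole cluster is within this distance of a deterministic Loewner–Kufarev hull, and that after anisotropic rescaling it converges almost surely to a triangle. Its height is $(\pi+o(1))\sqrt{k/\log k}$, the order conjectured by Berestycki and Silvestri. Finally, we prove a joint central limit theorem for the diameter and the height.

## 1. Introduction

### 1.1 The model

Let $F_x(w)=x+\sqrt{(w-x)^2-1}$ be the map that grows a unit vertical slit at $x\in\mathbb R$. Its inverse is $z\mapsto z+h(z-x)$, where
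$$h(z)=\sqrt{z^2+1}-z=\frac1{2z}+O(|z|^{-3})\qquad(z\to\infty).$$
Start with $L_0=R_0=0$, and write $I_j=[-L_j,R_j]$ and $\lambda_j=L_j+R_j$. Given $\mathcal F_j=\sigma(x_1,\dots,x_j)$, choose $x_{j+1}$ uniformly in $I_j$ and set
$$R_{j+1}=R_j+h(R_j-x_{j+1}),\qquad L_{j+1}=L_j+h(L_j+x_{j+1}),$$
with $h(0)=1$. Put $\Phi_k=F_{x_1}\circ\dots\circ F_{x_k}$. The cluster is $K_k=\overline{\mathbb H}\setminus\Phi_k(\mathbb C\setminus I_k)$. The map $\Phi_k$ sends $\mathbb C\setminus I_k$ conformally onto the complement of the union of $K_k$ and its mirror image in $\mathbb R$.

This is the model of [BS]. There the slits have length $n^{-1/2}$ and $k=nt$, which only multiplies all lengths by $n^{-1/2}$. We write $\operatorname{ht}K=\max_K\operatorname{Im}z$, and $d_H$ for Hausdorff distance.

### 1.2 Previous results

To my knowledge, the best results on this model are those of Berestycki and Silvestri [BS, Theorems 1.1 and 1.2]. In our normalisation they are as follows.

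- For fixed $\gamma>0$, both $R_k$ and $L_k$ equal $(\frac12\pm\gamma)\sqrt{k\log k}$ with probability at least $1-e^{-c(\log k)^2}$.
- $\operatorname{diam}K_k/\sqrt{k\log k}\to1$ in probability, and $\operatorname{ht}K_k\le\sqrt{2k}$.

In [BS, §1.2] they conjecture that the typical height has order $\sqrt{k/\log k}$. They also propose that $\Phi_k$ is approximated by a deterministic Loewner–Kufarev map, with an error smaller than the distance of that map from the identity.

Shape and fluctuation theorems are known for models with *independent* attachment points [NT, JST, Si, BPT, BP, CLPZ]. They do not cover the constrained model, where the attachment law depends on the past.

### 1.3 New results

Set
$$a_k=\sqrt{k/\log k},\qquad \sigma_k=(k/\log k)^{1/4},\qquad \varepsilon_k=\frac{\log\log k}{\log k}.$$
Define $\ell_t$ and $r_t=\ell_t/2$ by
$$\dot\ell_t=b(\ell_t),\qquad \ell_0=2,\qquad b(u)=\frac{\log(2u)+1/2}{u}.$$
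Equivalently, $\operatorname{li}(4e\ell_t^2)=4et+\operatorname{li}(16e)$, where $\operatorname{li}$ is the logarithmic integral. Since $x/\operatorname{li}x=\log x-1+O(1/\log x)$,
$$\ell_k^2=k\big(\log k+\log\log k+\log4+O(\varepsilon_k)\big).\tag{1}$$
Let $\eta_k=\max_{j\le k}\big(|R_j-r_j|+|L_j-r_j|\big)$. Throughout, $c$ and $C$ denote positive absolute constants.

**Theorem 1 (the interval).**

(a) For all $k\ge3$ and $x>0$,
$$\mathbb P(\eta_k>x)\le C\exp\Big(-\frac{cx^2}{a_k+x}\Big).$$

(b) Let $B,\tilde B$ be independent standard Brownian motions. Put $X_t=\sqrt{8/9}\;t^{-1/2}B(t^{3/2})$ and $X_0=0$. Then, in the locally uniform topology,
$$\frac1{\sigma_k}\big(\lambda_{\lfloor kt\rfloor}-\ell_{kt},\;R_{\lfloor kt\rfloor}-L_{\lfloor kt\rfloor}\big)_{t\ge0}\Rightarrow\big(X_t,\;\sqrt{8/3}\,\tilde B(\sqrt t)\big)_{t\ge0}.$$

(c) Almost surely, for either sign,
$$\limsup_{k\to\infty}\frac{\pm(\lambda_k-\ell_k)}{\sigma_k\sqrt{\log\log k}}=\frac43 .$$

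Thus the error $o(\sqrt{k\log k})$ of [BS] is replaced by one of the optimal order $\sigma_k$. Summing (a) over dyadic blocks gives, for $\gamma>0$ and large $m$,
$$\mathbb P\Big(\sup_{k\ge m}\Big|\frac{R_k}{\sqrt{k\log k}}-\frac12\Big|>\gamma\Big)\le e^{-c_\gamma\sqrt{m\log m}}.\tag{2}$$

*Remark.* Theorem 1.1 of [BS] is stated with the normalisation $\sqrt{t\log n}$, uniformly for $t\in[(\log n)^9/n,T]$. For very small $t$ this needs a correction: by (2), at $t=n^{-1/2}$ the ratio considered there tends to $1/(2\sqrt2)$ rather than $1/2$. With $\sqrt{t\log(nt)}$ in its place, (2) proves the statement, with a smaller failure probability and with $T=\infty$.

Next we define the deterministic cluster. For an interval $[\alpha,\beta]$ put
$$v(z;[\alpha,\beta])=\frac1{2(\beta-\alpha)}\int_\alpha^\beta\frac{dx}{z-x}=\frac1{2(\beta-\alpha)}\log\frac{z-\alpha}{z-\beta}.$$
Let $J_t=[-r_t,r_t]$ and $\hat J_t=[-r_t-1,r_t+1]$. For $w\notin\hat J_t$, solve
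$$\dot G_s=v(G_s;J_s)\quad(0\le s\le t),\qquad G_t=w,\tag{3}$$
and set $f_t(w)=G_0$.

Backwards in time, $|\operatorname{Im}G_s|$ is nondecreasing. For real $x\ge r_s+1$ we have $0<v(x;J_s)\le\log(1+2r_s)/(4r_s)<\dot r_s$. So the solution exists and $G_s\notin\hat J_s$ for all $s\le t$. Hence $f_t$ is univalent on $\mathbb C\setminus\hat J_t$, and the compact sets
$$D_t=\overline{\mathbb H}\setminus f_t(\mathbb C\setminus\hat J_t)$$
increase with $t$. The set $D_t$ is the Loewner–Kufarev hull of capacity $t/2$ driven by the uniform measures on $J_s$, together with a real segment at its base.

Finally, for $z\in\overline{\mathbb H}$ let
$$\Psi(z)=\int_0^1\log\frac{z+s}{z-s}\,ds=(z+1)\log(z+1)+(z-1)\log(z-1)-2z\log z .$$

**Theorem 2 (shape).** For large $k$, with probability at least $1-e^{-ck^{1/30}}$,
$$\max_{m\le k}\ \sup_{\operatorname{Im}w\ge k^{1/5}}|\Phi_m(w)-f_m(w)|+d_H(K_k,D_k)\le C(\eta_k+k^{1/5}).\tag{4}$$
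Moreover, the following hold almost surely as $k\to\infty$.

(a) Uniformly for $\operatorname{Im}w\ge k^{1/5}$, both $\Phi_k(w)$ and $f_k(w)$ equal $w-a_k\Psi(w/r_k)+O(a_k\varepsilon_k)$.

(b) The set $\{(\operatorname{Re}z/r_k,\ \operatorname{Im}z/(\pi a_k)):z\in K_k\}$ is within Hausdorff distance $O(\varepsilon_k)$ of the solid triangle with vertices $(-1,0)$, $(1,0)$, $(0,1)$.

(c) $\operatorname{ht}K_k=\pi\sqrt{k/\log k}\,(1+O(\varepsilon_k))$, and
$$(\operatorname{diam}K_k)^2=k\big(\log k+\log\log k-6\log2+O(\varepsilon_k)\big).$$

In the units of [BS], the height is asymptotic to $\pi\sqrt{t/\log n}$. The error in (4) has order $\sigma_k=\sqrt{a_k}$, while $f_k$ differs from the identity by order $a_k$. This confirms both predictions of [BS, §1.2], with the sharper length $\ell_t$ in the driving measure.

**Theorem 3 (fluctuations of the cluster).** We have
$$\Big(\frac{\operatorname{diam}K_k-\operatorname{diam}D_k}{\sigma_k},\ \frac{\operatorname{ht}K_k-\operatorname{ht}D_k}{\pi\sigma_k/\log k}\Big)\Rightarrow\Big(X_1,\ -\frac12\int_0^1X_t\,\frac{dt}t\Big).$$
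The limit is a centred Gaussian vector with both variances $8/9$ and correlation $-1/2$.

In particular, no deterministic sets approximate $K_k$ to within $o(\sigma_k)$ in probability, so the order in (4) is optimal.

### 1.4 Method and standard tools

The one-step analysis of the endpoints and the use of Freedman's inequality follow [BS]. We replace their dyadic decomposition by an exact computation and a recursion of stochastic-approximation type. Martingale estimates for the inverse maps, followed by a passage from maps to clusters, go back to Norris and Turner [NT].

The main new point is Lemma 5. The velocity field $v$ is singular at the endpoints of the interval. However, the endpoints outrun every point at height of order $k^{1/5}$ or more, so an orbit passes each singularity only once. This makes the flow Lipschitz stable with a constant independent of $k$.

We use Koebe's one-quarter and distortion theorems [P, Chapter 1], and the following facts about martingales started at $0$. Here $\langle\cdot\rangle$ is predictable quadratic variation.

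- **Freedman's inequality [F].** If the increments of $M$ are bounded by $H$ in modulus, then $\mathbb P(\exists j:|M_j|\ge x,\ \langle M\rangle_j\le V)\le2\exp(-x^2/(2V+2Hx))$.
- **Functional CLT [EK, Theorem 7.1.4].** Consider vector martingales whose jumps are bounded by constants tending to $0$, and whose predictable covariations converge in probability, at each time, to a continuous deterministic function. They converge to the continuous Gaussian martingale with that covariation.
- **Stout's LIL [St].** Suppose $s_k^2=\langle M\rangle_k\to\infty$ almost surely, and the $k$th increment has a predictable bound that is almost surely $o(s_k/\sqrt{\log\log s_k^2})$. Then $\limsup M_k/\sqrt{2s_k^2\log\log s_k^2}=1$ almost surely.

We write $\Delta U_j=U_{j+1}-U_j$.

## 2. Proof of Theorem 1

On $[0,\infty)$ the function $h$ is convex and decreasing, with values in $(0,1]$. Thus $\lambda_{j+1}\ge\lambda_j+2h(\lambda_j/2)=\sqrt{\lambda_j^2+4}$, and
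$$\lambda_j\ge2\sqrt j.\tag{5}$$
The substitution $u=\sinh\theta$ gives
$$\int_0^\lambda h(u)\,du=\tfrac12\big(\lambda h(\lambda)+\operatorname{arsinh}\lambda\big),\qquad\int_0^\infty h(u)^2\,du=\tfrac23 .$$
Also $\Delta R_j\,\Delta L_j\le h(\lambda_j/2)\,\Delta\lambda_j$. Hence, for $j\ge1$,
$$\mathbb E[\Delta R_j\mid\mathcal F_j]=\mathbb E[\Delta L_j\mid\mathcal F_j]=\tfrac12b(\lambda_j)+O(\lambda_j^{-3}),\tag{6}$$
$$\operatorname{Cov}\big((\Delta R_j,\Delta L_j)\mid\mathcal F_j\big)=\frac2{3\lambda_j}\,\mathrm{Id}+O(\lambda_j^{-2}\log\lambda_j).\tag{7}$$

Let $M$ be the martingale part of $\lambda$, and let $N=R-L$, which is also a martingale. Both have increments bounded by $2$. Put $Y_j=\lambda_j-\ell_j$. By (5), (6) and Taylor's formula for $\ell$,
$$Y_{j+1}=(1-\theta_j)Y_j+\Delta M_j+O\big(j^{-3/2}\log(j+1)\big),\qquad j\ge1.\tag{8}$$
Here $\theta_j=-b'(u)=(\log(2u)-\frac12)/u^2$ for some $u\ge2$ between $\lambda_j$ and $\ell_j$. In particular $0<\theta_j<1$.

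**(a)** By (8), $Y_{j+1}-M_{j+1}$ is a convex combination of $Y_j-M_j$ and $-M_j$, plus a summable error. Therefore, for every $m$,
$$\max_{j\le m}|Y_j|\le2\max_{j\le m}|M_j|+C.\tag{9}$$
Let $x\ge1$, and let $\tau$ be the first time that $|M_j|$ or $|N_j|$ exceeds $x$. For $j<\tau$, (9) gives $\lambda_j\ge\ell_j/2$ unless $\ell_j\le Cx$. In the latter case $j\le Cx^2$, and we use (5). Thus
$$\sum_{1\le j<\tau\wedge k}\lambda_j^{-1}\le C(a_k+x).$$
By (7) and Freedman's inequality, $\mathbb P(\tau\le k)\le4\exp(-cx^2/(a_k+x))$. Since $R_j-r_j=(Y_j+N_j)/2$ and $L_j-r_j=(Y_j-N_j)/2$, part (a) follows from (9).

**(b), (c)** Part (a) and Borel–Cantelli along powers of $2$ give
$$\eta_k=O\big(\sigma_k\sqrt{\log\log k}\big)\quad\text{a.s.}\tag{10}$$
So almost surely $\lambda_j\sim\sqrt{j\log j}$ and $\theta_j\sim1/(2j)$. Consequently $\sqrt{j+1}\,(1-\theta_j)-\sqrt j=o(j^{-1/2})$. Multiplying (8) by $\sqrt{j+1}$ and summing gives
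$$Y_k=k^{-1/2}\tilde M_k+o(1+\eta_k)\quad\text{a.s.},\qquad \tilde M_k=\sum_{j<k}\sqrt{j+1}\,\Delta M_j.\tag{11}$$
By (7), almost surely,
$$\langle\tilde M\rangle_k\sim\sum_{1\le j<k}\frac{4j}{3\lambda_j}\sim\frac89\,ka_k,\qquad\langle N\rangle_k\sim\sum_{1\le j<k}\frac4{3\lambda_j}\sim\frac83\,a_k .$$
Moreover $\langle\tilde M,N\rangle=0$, because $\Delta R_j$ and $\Delta L_j$ are conditionally exchangeable. The functional CLT gives
$$\Big(\frac{\tilde M_{\lfloor kt\rfloor}}{\sqrt k\,\sigma_k},\frac{N_{\lfloor kt\rfloor}}{\sigma_k}\Big)\Rightarrow\big(\sqrt{8/9}\,B(t^{3/2}),\ \sqrt{8/3}\,\tilde B(\sqrt t)\big).$$
Since $\eta_k/\sigma_k$ is tight, (11) proves (b) on compact subsets of $(0,\infty)$. The convergence extends to $t=0$ because (a) gives $\limsup_k\mathbb E\,\eta_{\lfloor\gamma k\rfloor}/\sigma_k\le C\gamma^{1/4}$.

The $k$th increment of $\tilde M$ is at most $2\sqrt k$ in modulus, so Stout's theorem applies to $\pm\tilde M$. With (10) and (11), this proves (c). ∎

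## 3. A good event

From now on $k$ is large. We drop the index $k$ from $a_k,\sigma_k,\varepsilon_k,r_k,\eta_k$, and put
$$\Lambda=\log k,\qquad y=k^{1/5},\qquad\delta=k^{1/6},\qquad j_0=\lceil k^{1/4}\rceil .$$
By (1), $2r/\Lambda=a(1+O(\varepsilon))$. Uniformly for $j_0\le j\le k$,
$$\frac\Lambda8\le\log\ell_j\le\Big(\frac12+o(1)\Big)\Lambda,\qquad\Delta r_j=(1+o(1))\frac{\log\ell_j}{2\ell_j}\asymp\frac\Lambda{\ell_j}.\tag{12}$$

For $z\in\mathbb H\setminus K_j$ write $Z_j=\Phi_j^{-1}(z)$. While defined, this process is adapted, satisfies $\Delta Z_j=h(Z_j-x_{j+1})$, and has nonincreasing imaginary part.

**Lemma 4.** There is an event $\mathcal G_k$ of probability at least $1-e^{-ck^{1/30}}$ on which the following hold for all $j_0\le j\le j'\le k$.

- **(G1)** $|\lambda_j-\ell_j|\le\ell_j/100$.
- **(G2)** $R_{j'}-R_j$ and $L_{j'}-L_j$ are both at least $0.9(r_{j'}-r_j)-\delta$.
- **(G3)** For every $z\in\mathbb H\setminus K_{j'}$ with $\operatorname{Im}Z_{j'}\ge y/2$,
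$$\Big|Z_{j'}-Z_j-\sum_{l=j}^{j'-1}v(Z_l;I_l)\Big|\le\delta .$$

*Proof.* By Theorem 1(a), (G1) fails with probability at most $Ck\exp(-ck^{1/8})$.

If (G1) holds at time $l$, then (6) gives $\mathbb E[\Delta R_l\mid\mathcal F_l]\ge0.95\,\Delta r_l$. Since $0\le\Delta R_l\le1$,
$$\mathbb E[e^{-\Delta R_l/10}\mid\mathcal F_l]\le1-(1-e^{-1/10})\,0.95\,\Delta r_l\le e^{-0.09\Delta r_l}.$$
So for each $j$, the process $\exp\big(-\frac1{10}[R_{j'}-R_j-0.9(r_{j'}-r_j)]\big)$, stopped when (G1) first fails, is a supermartingale in $j'$. The same holds for $L$. By the maximal inequality, the probability that (G1) holds and (G2) fails is at most $2ke^{-\delta/10}$.

For (G3), first fix $z$, and stop when $\operatorname{Im}Z_l<y/4$. Before this time, the variables
$$h(Z_l-x_{l+1})-v(Z_l;I_l),\qquad j_0\le l<k,\tag{13}$$
are bounded by $1$. Their conditional means and second moments are bounded in modulus by, respectively,
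$$\frac C{\lambda_l}\int_{\mathbb R}\frac{dx}{|Z_l-x|^3}\le\frac C{y^2\sqrt l}\qquad\text{and}\qquad\frac C{\lambda_l}\int_{\mathbb R}\frac{dx}{|Z_l-x|^2}\le\frac C{y\sqrt l}.$$
These bounds sum to $O(k^{1/10})$ and $O(k^{3/10})$. Apply Freedman's inequality to the real and imaginary parts. With probability at least $1-Ce^{-ck^{1/30}}$, all stopped partial sums of (13) have modulus at most $\delta/3$. By a union bound, this holds simultaneously for all points of a $k^{-5}$-net of $\{z\in\mathbb H:|z|\le3k\}$ with $O(k^{12})$ points.

Now take any $z$ with $|z|\le3k$ and $\operatorname{Im}Z_{j'}\ge y/2$. Put $\zeta_l=Z_l-x_{l+1}$. The expansion of $h$ gives $\operatorname{Im}h(\zeta_l)\le-\operatorname{Im}Z_l/(4|\zeta_l|^2)$ for $l<j'$. Hence
$$\sum_{l<j'}|\zeta_l|^{-2}\le4\log\frac{\operatorname{Im}z}{\operatorname{Im}Z_{j'}}\le4\log k .$$
Also $|h'|\le|\zeta_l|^{-2}$ on the unit disc about $\zeta_l$. By induction, the trajectory of the nearest net point stays within $k^{-5}\prod_{l<j'}(1+|\zeta_l|^{-2})\le1/k$ of $(Z_l)$ up to time $j'$. The partial sums of (13) for the two points therefore differ by $O(1)$, which proves (G3) for $z$.

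If $|z|>3k$, then $I_l\subset[-k,k]$ gives inductively $|Z_l-z|\le l/k$. Each term of (13) is then $O(1/k)$, and (G3) is automatic. ∎

## 4. Stability of orbits

In this section we work on $\mathcal G_k$, and all arguments are deterministic.

Fix $j_0\le m\le k$ and $w$ with $\operatorname{Im}w\ge y/2$. An *orbit ending at $w$ at time $m$* is a sequence $(W_j)_{j\le m}$, together with intervals $A_j=[\alpha_j,\beta_j]$, of one of two kinds:

- *random:* $W_j=\Phi_j^{-1}(\Phi_m(w))$ and $A_j=I_j$;
- *deterministic:* $W_j=G_j$, where $G$ solves (3) with $t=m$, and $A_j=J_j$.

Thus $W_m=w$, and $W_0$ is $\Phi_m(w)$ or $f_m(w)$. The imaginary part of $W_j$ is nonincreasing and at least $y/2$. Write $v_j=v(W_j;A_j)$, and let $d_j$ be the distance from $W_j$ to the nearer *endpoint* of $A_j$. Sums over $j$ run over $j_0\le j<m$ unless indicated otherwise.

We use the elementary inequality
$$|\log z-\log z'|\le\frac{C|z-z'|}{\min(|z|,|z'|)}\qquad(z,z'\in\mathbb H).\tag{14}$$
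If $z\in\mathbb H$ is at distance $d$ from the nearer endpoint of an interval $A$, then
$$|v(z;A)|\le\frac{\pi+\log(1+|A|/d)}{2|A|},\qquad|v(z;A)|\le\frac Cd,\tag{15}$$
the second bound following from (14). By (12) and (G1),
$$\pi+\log(1+2|A_j|/y)\le(\log\ell_j-\Lambda/5)_++C\le\big(\tfrac35+o(1)\big)\log\ell_j .$$
This gives the speed bound
$$|v_j|\le0.7\,\Delta r_j\qquad(j\ge j_0).\tag{16}$$

Both kinds of orbit satisfy
$$\Big|W_{j'}-W_j-\sum_{l=j}^{j'-1}v_l\Big|\le\delta\quad(j_0\le j\le j'\le m),\qquad|W_{j_0}-W_0|\le\delta .\tag{17}$$
For random orbits the first bound is (G3). For deterministic orbits, $G_t$ and $r_t$ move by $O(\Delta r_j)$ during $[j,j+1]$, by the computation giving (16). On $\operatorname{Im}z\ge y/2$, the function $v=\frac12\int_0^1(z-\alpha-u(\beta-\alpha))^{-1}du$ is $Cy^{-2}$-Lipschitz in $(z,\alpha,\beta)$. So the total discretisation error is $O(r/y^2)=o(\delta)$.

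The second bound in (17) holds because each step has size $O(1/y)$. For the same reason, when $m<j_0$ both $\Phi_m$ and $f_m$ are within $\delta$ of the identity on $\operatorname{Im}w\ge y/2$.

**Lemma 5 (an orbit passes each endpoint once).** For every orbit there are $s,s'\in\mathbb R$ such that
$$d_j\ge c\big(y+\min(|r_j-s|,|r_j-s'|)\big),\qquad j_0\le j\le m.\tag{18}$$
Consequently, for $y/2\le\rho\le r$,
$$\sum_{j:\,d_j\ge\rho}\frac1{\ell_jd_j}\le\frac C\Lambda\log\frac{2r}\rho,\qquad\sum_{j:\,d_j\le\rho}|v_j|\le\frac{C\rho}\Lambda\log\frac{2r}\rho,\qquad\sum_j|v_j|\le Ca.\tag{19}$$
In particular, $\sum_j1/(\ell_jd_j)\le C$, and $|W_j-w|\le Ca$ for all $j$.

*Proof.* Let $U_j=\beta_j-\operatorname{Re}W_j$. By (G2), (16) and (17),
$$U_{j'}-U_j\ge0.2(r_{j'}-r_j)-2\delta\qquad(j_0\le j\le j'\le m).$$
If $j_*$ minimises $|U_j|$ over $j_0\le j\le m$, then
$$|U_j|\ge\tfrac12|U_j-U_{j_*}|\ge0.1|r_j-r_{j_*}|-\delta .$$
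Since also $|W_j-\beta_j|\ge y/2$ and $\delta=o(y)$, we get $|W_j-\beta_j|\ge c(y+|r_j-r_{j_*}|)$. The same argument applies to $\operatorname{Re}W_j-\alpha_j$. This proves (18).

By (12) and (15),
$$\frac1{\ell_j}\le\frac{C\Delta r_j}\Lambda,\qquad |v_j|\le \frac{C\Delta r_j}{\Lambda}\log\Big(2+\frac r{d_j}\Big).$$
The points $r_j$ lie in $[0,r]$ and have gaps at most $1$. By (18), the three sums in (19) are therefore at most $C/\Lambda$ times, respectively,
$$\int_0^r\frac{dx}{\rho+x},\qquad\int_0^{C\rho}\log\Big(2+\frac{Cr}x\Big)dx,\qquad\int_0^r\log\Big(2+\frac{Cr}x\Big)dx .$$
This gives (19). The last assertions follow by taking $\rho=y/2$ and using (17). ∎

Now consider two orbits, of either kind, with the same terminal time. Mark the second by primes, and put
$$q_j=\frac1{\ell_j}\Big(\frac1{d_j}+\frac1{d_j'}\Big),\qquad\omega_j=|\alpha_j-\alpha_j'|+|\beta_j-\beta_j'| .$$
We have the identity
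$$v_j-v_j'=\frac1{2|A_j'|}\Big(\log\frac{W_j-\alpha_j}{W_j'-\alpha_j'}-\log\frac{W_j-\beta_j}{W_j'-\beta_j'}\Big)+\frac{|A_j'|-|A_j|}{|A_j'|}\,v_j .\tag{20}$$
With (14) and (15), it gives
$$|v_j-v_j'|\le Cq_j\big(|W_j-W_j'|+\omega_j\big).\tag{21}$$
Here $\max_jq_j=o(1)$, and $\sum_jq_j\le C$ by Lemma 5. So the discrete Gronwall inequality gives, for nonnegative $E_j$ and $H$,
$$E_j\le H+C\sum_{l=j}^{m-1}q_lE_l\quad(j_0\le j\le m)\quad\Longrightarrow\quad\max_jE_j\le C'H.\tag{22}$$
Combining (17), (21) and (22), we obtain
$$|W_0-W_0'|+\max_{j_0\le j\le m}|W_j-W_j'|\le C\Big(|w-w'|+\delta+\sum_jq_j\omega_j\Big).\tag{23}$$

**Lemma 6.** For $m\le k$ and $\operatorname{Im}w\ge y$,
$$|\Phi_m(w)-f_m(w)|\le C(\eta+\delta),\qquad|\Phi_m'(w)|+|f_m'(w)|\le C.$$

*Proof.* For the first bound, apply (23) to one orbit of each kind. For the second, apply (23) to two orbits of the same kind with $|w-w'|=y/2$, and use Cauchy's estimate. For $m<j_0$, use instead that both maps are within $\delta$ of the identity. ∎

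**Lemma 7 (from maps to sets).** Let $(\phi_m,Q_m,H_m)$ be either $(\Phi_m,I_m,K_m)$ or $(f_m,\hat J_m,D_m)$. Put $S_m=\phi_m(Q_m+iy)$. Then
$$d_H\Big(H_k,\bigcup_{m\le k}S_m\Big)\le Cy,\qquad d_H(\operatorname{conv}H_k,\operatorname{conv}S_k)\le Cy .$$
In particular, $H_k$ and $S_k$ have the same diameter, height and extreme real parts, up to $O(y)$.

*Proof.* Let $w\in Q_m+iy$ and $\rho=\operatorname{dist}(\phi_m(w),H_m)$. The map $\phi_m^{-1}$ is univalent on the disc of radius $\rho$ about $\phi_m(w)$, and its image omits $Q_m$. The one-quarter theorem gives $\rho\le4y|\phi_m'(w)|\le Cy$. So $S_m$ lies within $Cy$ of $H_m\subset H_k$.

Next, suppose $w\in\overline{\mathbb H}$ and $y\le\operatorname{dist}(w,Q_m)\le2y$. Join $w$ to $Q_m+iy$ by a path of length at most $Cy$ that stays at distance at least $y$ from $Q_m$. By Lemma 6 and the distortion theorem, $|\phi_m'|\le C$ along this path. Hence
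$$\operatorname{dist}(\phi_m(w),S_m)\le Cy.\tag{24}$$

Let $z\in H_k$. If $\operatorname{dist}(z,Q_0)\le2y$, then $z$ is within $3y$ of $S_0$. Otherwise follow $\phi_m^{-1}(z)$ for $m=0,1,\dots$. While its distance to $Q_m$ is at least $y$, the next term is defined and this distance changes by at most $2$. Since $\phi_k^{-1}(z)$ is not defined, the distance lies in $[y,2y]$ at some time $m<k$. Now (24) completes the proof of the first claim.

Finally, $\phi_k$ maps $\{w:\operatorname{dist}(w,Q_k)=y\}$ to a Jordan curve that is symmetric about $\mathbb R$ and surrounds $H_k$. So $H_k$ lies in the convex hull of the upper half of that curve. By (24), this upper half lies within $Cy$ of $S_k$. Together with the first paragraph, this proves the second claim. ∎

## 5. Proof of Theorem 2

On $\mathcal G_k$, Lemma 6 shows that $\Phi_m(I_m+iy)$ and $f_m(\hat J_m+iy)$ are within Hausdorff distance $C(\eta+\delta)$ for every $m\le k$. Lemmas 6 and 7 then give (4).

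By Borel–Cantelli, $\mathcal G_k$ holds almost surely for all large $k$. By (10), the right side of (4) is almost surely $o(a\varepsilon)$. So it suffices to prove (a)–(c) for $f_k$ and $D_k$.

The function $\Psi$ is bounded on $\overline{\mathbb H}$. Its formulas give
$$|\Psi(z)-\Psi(z')|\le C|z-z'|\log\Big(2+\frac1{|z-z'|}\Big),\tag{25}$$
as well as $\Psi(\pm1)=\pm2\log2$ and $\operatorname{Im}\Psi(x)=-\pi(1-|x|)_+$ for real $x$.

**(a)** We prove the following, uniformly for $m\le k$ and $\operatorname{Im}w\ge y$:
$$f_m(w)=w-\frac{2r_m}\Lambda\Psi(w/r_m)+O(a\varepsilon).\tag{26}$$
For $m<j_0$, both $f_m(w)-w$ and $r_m$ are $O(\delta)$. So assume $m\ge j_0$.

The deterministic orbit satisfies $|G_j-w|\le C_1a$. Compare it with the constant sequence $W_j'=w$, with intervals $J_j$. This sequence satisfies (18) with $s=-s'=\operatorname{Re}w$, so (19) and (21) apply to it too. Split the indices into two classes.

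- If $d_j\le2C_1a$, then $d_j'\le3C_1a$. By the second bound in (19), these indices contribute $O(a\varepsilon)$ to $\sum(|v_j|+|v_j'|)$.
- Otherwise $d_j,d_j'\ge C_1a$. By (21) and the first bound in (19), these indices contribute $O(a\varepsilon)$ to $\sum|v_j-v_j'|$.

Hence $w-f_m(w)=\sum_jv(w;J_j)+O(a\varepsilon)$. As in the proof of (17), the sum equals $\int_0^mv(w;J_t)\,dt+O(\delta)$. The substitution $s=r_t$ turns this integral into
$$\int_1^{r_m}\log\frac{w+s}{w-s}\;\frac{ds}{\log(4s)+1/2}.$$
By (15), $\int_0^S\big|\log\frac{w+s}{w-s}\big|\,ds\le CS$ for all $S>0$. So the range $s\le r/\Lambda^2$ contributes $O(a/\Lambda)$. For $r/\Lambda^2\le s\le r$, the denominator is $\frac\Lambda2(1+O(\varepsilon))$. Thus the integral equals
$$\frac2\Lambda\int_0^{r_m}\log\frac{w+s}{w-s}\,ds+O(a\varepsilon).$$
This is (26). Taking $m=k$ gives (a).

**(b)** By (25) and (26), for $u\in\hat J_m$,
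$$\operatorname{Re}f_m(u+iy)=u+O(a),\qquad\operatorname{Im}f_m(u+iy)=\frac{2\pi}\Lambda(r_m-|u|)_++O(a\varepsilon).$$
After rescaling, this point is $\big(u/r,\,(r_m-|u|)_+/r\big)+O(\varepsilon)$. The numbers $r_m/r$, $m\le k$, are $(1/r)$-dense in $[0,1]$. So the set of these points is within Hausdorff distance $O(\varepsilon)$ of the solid triangle. Lemma 7 gives (b).

**(c)** The height estimate follows from (b). By (a) and (25),
$$\operatorname{Re}f_k(u+iy)=u-a\operatorname{Re}\Psi(u/r)+O(a\varepsilon).$$
The maximum over $u\in\hat J_k$ is attained within $Ca$ of $r$. There $\Psi(u/r)=2\log2+O(\varepsilon)$, by (25). By Lemma 7 and symmetry, the horizontal width of $D_k$ is $\ell_k-4a\log2+O(a\varepsilon)$.

The diameter exceeds the width by $O(a^2/r)=O(a/\Lambda)$. Squaring, and using (1) and $a\ell_k=k(1+O(\varepsilon))$, gives (c). ∎

## 6. Proof of Theorem 3

We work on $\mathcal G_k\cap\{\eta\le\sigma\Lambda^{1/10}\}$, whose probability tends to $1$. Since $y=o(\sigma/\Lambda)$, Lemma 7 lets us replace $K_k$ and $D_k$ by the curves
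$$S=\Phi_k(I_k+iy),\qquad S'=f_k(J_k+iy).$$
Replacing $\hat J_k$ by $J_k$ costs only $O(1)$, by Lemma 6. Below, $W$ is a random orbit and $W'=G$ is a deterministic orbit, both with terminal time $k$.

### 6.1 The diameter

By Lemma 5, both maps move points by $O(a)$. So the diameter of each curve is attained at parameters within $C_2a$ of the two opposite ends of its interval. We show that near each end, $S$ is almost a translate of $S'$.

Let $\xi=R_k-r$, and let $w=u+iy$ with $r-C_2a\le u\le r$. Let $W$ end at $w+\xi$ and let $G$ end at $w$. Put $E_j=|W_j-G_j-\xi|$, so that $E_k=0$.

Both orbits stay within $Ca$ of $r$. In particular, they stay at distance at least $r/2$ from the left endpoints. Thus (20) and (14) give
$$|v_j-v_j'|\le Cq_j\big(E_j+|R_j-r_j-\xi|\big)+C\eta\Big(\frac1{r\ell_j}+\frac{|v_j|}{\ell_j}\Big).\tag{27}$$

We first sum the last term. We have $\sum_j1/(r\ell_j)\le Ca/r\le C/\Lambda$. If $r_j\le r/2$, then $|v_j|\le C/d_j\le C/r$. If $r_j>r/2$, then $\ell_j>r$, and we use $\sum|v_j|\le Ca$. So the last term of (27) sums to $O(\eta/\Lambda)$.

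Next let $j_2=k(1-\Lambda^{-1/2})$. For $j\le j_2$ we have $r-r_j\ge cr\Lambda^{-1/2}\gg a$, so $d_j,d_j'\ge a$. By (19), $\sum_{j\le j_2}q_j\le C\varepsilon$. Therefore
$$\sum_jq_j|R_j-r_j-\xi|\le C\eta\varepsilon+C\max_{j_2\le j\le k}\big|(R_j-r_j)-(R_k-r_k)\big|=o_{\mathbb P}(\sigma).$$
The last step uses Theorem 1(b) and the continuity of the limit process.

By (17) and (22), uniformly in $u\in[r-C_2a,r]$,
$$\Phi_k(u+\xi+iy)=f_k(u+iy)+\xi+o_{\mathbb P}(\sigma).$$
Symmetrically, the left end of $S$ is the left end of $S'$ translated by $-(L_k-r)$, up to $o_{\mathbb P}(\sigma)$. The two translations differ by $Y_k=\lambda_k-\ell_k$.

If $p$ and $p'$ lie in the right and left ends of $S'$, then $p-p'=2r+O(a)$. Hence $|p-p'+Y_k|=|p-p'|+(1+o(1))Y_k$, uniformly in $p,p'$. Maximising gives
$$\operatorname{diam}K_k-\operatorname{diam}D_k=Y_k+o_{\mathbb P}(\sigma).\tag{28}$$

### 6.2 The height

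By (25), (26) and Lemma 6, both $\operatorname{Im}\Phi_k(u+iy)$ and $\operatorname{Im}f_k(u+iy)$ equal $\pi a(1-|u|/r)_++O(a\varepsilon)$. So both maxima are attained in $|u|\le C_3r\varepsilon$.

Let $W$ and $G$ both end at $w=u+iy$, with $u$ in this range. All estimates below are uniform in $u$. By Lemma 5, both orbits stay in a region
$$\mathcal R=\{z:|\operatorname{Re}z|\le Cr\varepsilon,\ 0<\operatorname{Im}z\le Ca\}.$$
Let $j_1=\lceil k/\Lambda\rceil$. For $j\ge j_1$ we have $r_j\ge cr\Lambda^{-1/2}\gg r\varepsilon$. For such $j$, for $z\in\mathcal R$, and for $[\alpha,\beta]$ with endpoints within $\eta$ of those of $J_j$,
$$-\operatorname{Im}v(z;[\alpha,\beta])=\frac\pi{2(\beta-\alpha)}-\chi,\tag{29}$$
where
$$\chi=\frac1{2(\beta-\alpha)}\Big(\arctan\frac{\operatorname{Im}z}{\operatorname{Re}z-\alpha}+\arctan\frac{\operatorname{Im}z}{\beta-\operatorname{Re}z}\Big).$$
Here $\chi=o(1/\ell_j)$. Its gradient in $z$ is $O(\ell_j^{-2})$, and its gradient in $(\alpha,\beta)$ is $O(a\ell_j^{-3})$.

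By (29) and (17), both orbits have imaginary part at least $ca$ at time $j_1$, and hence at all earlier times. After time $j_1$ they are at distance at least $r_j/2$ from the endpoints. So $d_j,d_j'\ge ca$ throughout. Then (19) and (23) give
$$\sum_jq_j\le C\varepsilon,\qquad\max_{j_0\le j\le k}|W_j-G_j|\le C(\delta+\eta\varepsilon).$$

For the early times, Theorem 1(a) gives $\eta_{j_1}=O_{\mathbb P}(\sigma\Lambda^{-1/4})$. By (21),
$$\sum_{j_0\le j<j_1}|v_j-v_j'|\le C\varepsilon(\delta+\eta\varepsilon+\eta_{j_1})=o_{\mathbb P}(\sigma/\Lambda).$$
For the late times, the $\chi$-terms of the two orbits differ in total by at most
$$C\sum_{j=j_1}^{k-1}\Big(\frac{\delta+\eta\varepsilon}{\ell_j^2}+\frac{a\eta}{\ell_j^3}\Big)\le C\big(\delta\varepsilon+\eta\varepsilon^2+\eta\Lambda^{-3/2}\big)=o(\sigma/\Lambda).$$
So by (17) and (29),
$$\operatorname{Im}\Phi_k(w)-\operatorname{Im}f_k(w)=\frac\pi2\sum_{j=j_1}^{k-1}\Big(\frac1{\lambda_j}-\frac1{\ell_j}\Big)+o_{\mathbb P}(\sigma/\Lambda).$$
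The main term does not depend on $u$. Moreover $\lambda_j\ell_j=j\Lambda(1+O(\varepsilon))$ for $j_1\le j\le k$, so replacing $\lambda_j\ell_j$ by $j\Lambda$ costs $O(\eta\varepsilon^2)$. Maximising over $u$ gives
$$\operatorname{ht}K_k-\operatorname{ht}D_k=-\frac\pi{2\Lambda}\sum_{j=j_1}^{k-1}\frac{Y_j}j+o_{\mathbb P}(\sigma/\Lambda).\tag{30}$$

### 6.3 Conclusion

By Theorem 1(a), $\mathbb E|Y_j|\le C\sigma(j/k)^{1/4}$ for $j_1\le j\le k$. So the indices $j\le\gamma k$ contribute $O(\gamma^{1/4})$ in $L^1$ to $\sigma^{-1}\sum Y_j/j$. Theorem 1(b) therefore gives
$$\frac1\sigma\Big(Y_k,\ \sum_{j=j_1}^{k-1}\frac{Y_j}j\Big)\Rightarrow(X_1,\mathcal I),\qquad\mathcal I=\int_0^1X_t\,\frac{dt}t .$$
With (28) and (30), this is the stated convergence.

For $s\le t$ we have $\operatorname{Cov}(X_s,X_t)=\frac89\,s\,t^{-1/2}$. Integrating gives
$$\operatorname{Var}X_1=\tfrac89,\qquad\operatorname{Cov}(X_1,\mathcal I)=\tfrac89,\qquad\operatorname{Var}\mathcal I=\tfrac{32}9 .$$
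Thus $(X_1,-\mathcal I/2)$ has both variances $8/9$ and correlation $-1/2$. ∎
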